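\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Unif}{Unif}

\title[Sharp fluctuations of Jack-deformed Young diagrams]
{Sharp fluctuations\\ of Jack-deformed random Young diagrams}
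\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random Young diagrams given by restrictions of irreducible Jack
characters and by their limits, such as the Jack--Plancherel measure. For a fixed
Jack parameter we show that the uniform distance to an explicit shape is asymptotic
to $\frac{\log n}{\pi\sqrt n}$, and that the fluctuations converge to a Gaussian
field in every H\"older space of negative order. In the double scaling limit the
individual rows are asymptotically Gaussian. No moment assumptions are needed. We
also show that approximate factorization of characters alone implies neither a rate
of convergence nor a central limit theorem for smooth test functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random partitions and random matrices}
Random partitions often behave like spectra of random matrices: they concentrate
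around a limit shape, with Gaussian fluctuations. For matrices much finer information
is available. For instance, the eigenvalue counting function of the $N\times N$
Gaussian Unitary Ensemble is at uniform distance $(\frac1\pi+o(1))\log N$ from its
deterministic approximation \cite{CFLW}, see also \cite{BLZ}. We prove results of this
precision for the discrete counterparts of $\beta$-ensembles introduced by
Do\l\k{e}ga and \'Sniady \cite{DS}.

\subsection{Jack characters and random Young diagrams}
Let $\alpha>0$ and let $J^{(\alpha)}_\lambda=\sum_\pi\theta_\pi(\lambda)p_\pi$ be the
power-sum expansion of the Jack polynomial. For partitions $\lambda,\pi$ of $n$ the
\emph{irreducible Jack character} is
\[ \chi_\lambda(\pi)=\alpha^{-(n-\ell(\pi))/2}\,\frac{z_\pi}{n!}\,\theta_\pi(\lambda),\]
where $\ell(\pi)$ is the number of parts and $n!/z_\pi$ is the number of permutations
of cycle type $\pi$. A \emph{reducible Jack character} is a convex combination
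$\chi=\sum_\lambda\PP_\chi(\lambda)\chi_\lambda$. Its coefficients are the law of a
random Young diagram with $n$ boxes. A character is \emph{restricted} to partitions
of a smaller number by padding them with parts equal to $1$.

\subsection{Profiles and cotransition measures}
We draw each box as a rectangle of width $w$ and height $h$, and we set
\[ w=\sqrt{\frac\alpha n},\qquad h=\frac1{\sqrt{\alpha n}},\qquad \eps=w+h,\qquad
\gamma=\frac1{\sqrt\alpha}-\sqrt\alpha .\]
The random Young diagram drawn in this way is denoted by $\Lambda_n$. In the Russian
coordinates $u=x-y$, $v=x+y$ its boundary is the graph of its \emph{profile}
$\omega_{\Lambda_n}$.

More generally, a \emph{diagram} is a $1$-Lipschitz function $\omega$ with
$\omega(u)=|u|$ for large $|u|$. Its \emph{density} is $f=(\omega-|u|)/2$ and its
\emph{area} is $\int f$. By the Markov--Krein correspondence \cite{Ker93}, the formula
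\begin{equation}\label{eq:MK}
z\,e^{X'(z)}=z-\int\frac{\m(dy)}{z-y},\qquad\text{where}\quad
X(z)=\int\frac{f(u)}{z-u}\,du,
\end{equation}
is a bijection between diagrams and compactly supported finite measures $\m$ on $\R$.
We call $\m$ the \emph{cotransition measure}; its mass is the area.

\subsection{Earlier results}\label{sec:earlier}
A sequence $(\chi_n)$ has the \emph{approximate factorization property} if for all
$l_1,\dots,l_k\ge2$ the joint cumulant under $\chi_n$ of the partitions
$(l_1),\dots,(l_k)$, the product being concatenation, converges after multiplication
by $n^{(l_1+\dots+l_k+k-2)/2}$. Suppose that $\gamma=g\sqrt n+g'+o(1)$. The property is
called \emph{enhanced} if $n^{(l-1)/2}\chi_n(l)=v_l+(v_l'+o(1))/\sqrt n$, where
$|v_l|\le(Cl)^{l}$ if $g=0$ and $|v_l|\le(Cl)^{2l}$ if $g\ne0$. The case $g\neq0$ is the
\emph{double scaling limit}.

Under these assumptions Do\l\k{e}ga and \'Sniady \cite{DS} proved that
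$\omega_{\Lambda_n}$ converges uniformly, with no rate, and that its fluctuations
integrated against \emph{polynomials} are Gaussian. This extended
\cite{Bia01,IO,Sni06,DF}. They left the short-distance behavior of the limit open.
Cuenca, Do\l\k{e}ga and Moll \cite{CDM} found the limit shape and the covariance for
all $g$, and a law of large numbers for the rows of Jack--Plancherel diagrams in the
double scaling limit. For $\alpha=1$, Raposo \cite{Rap} used moments to identify the
fluctuations with a conditioned Gaussian free field.

Finer results are known for special measures. Bogachev and Su \cite{BS} proved a
pointwise central limit theorem for the Plancherel measure. Guionnet and Huang
\cite{GuH} proved rigidity, up to a small power of the size, for discrete
$\beta$-ensembles \cite{BGG} with regular weights, and applied it to the
Jack--Plancherel measure.

\subsection{Pure characters}
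We work with the following class. It contains the Jack--Plancherel measure, the Thoma
characters and the removal of boxes, which are the examples discussed in \cite{DS}.

\begin{definition}
A character $\chi$ on partitions of $n$ is \emph{pure}, with \emph{data}
$(\tau,\sigma)$, in each of the following two cases.
\begin{enumerate}
\item $\chi$ is the restriction of $\chi_\nu$ for an arbitrary Young diagram $\nu$ with
$m\ge n$ boxes. Then $\tau=n/m$ and $\sigma$ is the image of the probability measure
$\tau\m_\nu$ under $y\mapsto\tau y$. Here $\nu$ is drawn with $w\times h$ boxes.
\item $\chi$ is a \emph{Thoma character} \cite{KOO}: $\chi(\pi)=\prod_j\chi(\pi_j)$ and
$\chi(l)=n^{-(l-1)/2}\int y^{l-1}\sigma(dy)$, where
\[\sigma=\sum_i a_i\delta_{nwa_i}+\sum_i b_i\delta_{-nhb_i}
+\Big(1-\sum_i(a_i+b_i)\Big)\delta_0\]
for some $a_i,b_i\ge0$ with $\sum(a_i+b_i)\le1$. Then $\tau=0$.
\end{enumerate}
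\end{definition}

Let $\mathrm{sc}_t$ be the semicircle law of variance $t$ and let $\boxplus$ be free
convolution. We denote by $\omega_n^*$ the diagram with the cotransition measure
\[\sigma\boxplus\mathrm{sc}_{1-\tau}.\]
This is Biane's free compression \cite{Bia98}, rewritten in the spirit of \cite{BN}.
The Jack--Plancherel measure has data $(0,\delta_0)$, and then $\omega_n^*$ is the
Logan--Shepp--Vershik--Kerov curve.

\subsection{Hypothesis: convergence of the data}
Our only assumption on a sequence of characters is the following.
\begin{itemize}
\item[(H)] Each $\chi_n$ is pure, $\tau_n\to\tau_\infty$, and $\sigma_n$ converges weakly
to a probability measure $\sigma_\infty$.
\end{itemize}
No moments and no speed of convergence are required. For Thoma characters, (H) is
strictly weaker than the enhanced approximate factorization property, which asks for a
two-term expansion of every moment of $\sigma_n$. We write $G$ for the Cauchy transform
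of $\sigma_\infty\boxplus\mathrm{sc}_{1-\tau_\infty}$, and
\[\Omega(z)=z-(1-\tau_\infty)G(z).\]

\subsection{The first main result: a sharp Law of Large Numbers}

\begin{theorem}\label{thm:lln}
\emph{(a)} There is an absolute constant $C$ such that for all $\alpha>0$, $n\ge1$,
$r\ge1$ and every pure character
\[\PP\Big(\|\omega_{\Lambda_n}-\omega_n^*\|_\infty>
C\eps\big(r+\log_+\tfrac1\eps\big)\Big)\le Ce^{-r}.\]

\emph{(b)} Assume \emph{(H)} with $\tau_\infty<1$, and let $\alpha=\alpha(n)$ converge in
$(0,\infty)$. Then
\[\frac{\sqrt n}{\log n}\,\|\omega_{\Lambda_n}-\omega_n^*\|_\infty
\longrightarrow\frac1\pi\qquad\text{in probability.}\]
\end{theorem}

The constant depends neither on $\alpha$ nor on the characters. For $\alpha=1$ the
theorem describes the boxes with entries $1,\dots,n$ in a uniformly random standard
tableau of an arbitrary shape $\nu$. To our knowledge it is new even for the Plancherel
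measure. The proof is given in Section~\ref{sec:lln}.

\subsection{The second main result: Central Limit Theorem in H\"older spaces}
Let
\[\Delta_n=\sqrt n\,(\omega_{\Lambda_n}-\omega_n^*),\]
and let $P_\eta(u)=\frac{\eta}{\pi(u^2+\eta^2)}$. We denote by $\mathcal C^{-s}$ the
completion of $C_c(\R)$ in the norm
\[\|\Delta\|_{-s}=\sup_{u\in\R,\ 0<\eta\le1}
\Big(\frac{\eta}{1+|u|}\Big)^s\,|P_\eta*\Delta(u)|.\]
This is a weighted H\"older--Besov space of order $-s$.

\begin{theorem}\label{thm:clt}
Assume \emph{(H)} and let $\alpha$ converge in $(0,\infty)$, so that
$\gamma\to\gamma_\infty$. For every $s>0$ the functions $\Delta_n$ converge in
distribution in $\mathcal C^{-s}$ to a Gaussian field $\Delta_\infty$. It is given by
$P_\eta*\Delta_\infty(u)=-\frac2\pi\Im\mathcal X(u+i\eta)$, where $\mathcal X$ is the
Gaussian function on $\C\setminus\R$ with $\mathcal X(\bar z)=\overline{\mathcal X(z)}$
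whose mean and bilinear covariance are
\begin{gather*}
\E\mathcal X(z)=-\frac{\gamma_\infty}2\log\Omega'(z),\\
\Cov\big(\mathcal X(z),\mathcal X(\tilde z)\big)=
\log\frac{\Omega(z)-\Omega(\tilde z)}{z-\tilde z}-(1-\tau_\infty)G(z)G(\tilde z).
\end{gather*}
\end{theorem}

\begin{remark}
For $\tau_\infty<1$ the range $s>0$ is optimal: $\|\cdot\|_{0}$ is the supremum norm,
which diverges by Theorem~\ref{thm:lln}(b). Near a real point where $\Im\Omega>0$ the
covariance kernel of $\Delta_\infty$ is $-\frac2{\pi^2}\log|u-\tilde u|+O(1)$. So the
field is log-correlated, and more regular than the white noise suggested by the
simulations in \cite{DS}. For polynomial test functions, formulas for the mean and the
covariance were already known \cite{Sni06,DF,CDM,Rap}; what is new here is the topology
and the hypothesis.
\end{remark}

The proof is given in Section~\ref{sec:clt}.

\subsection{The third main result: varying $\alpha$}
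The next theorem includes the range $1\ll|\gamma|\ll\sqrt n$, which the assumptions of
\cite{DS} exclude. Gaussian limits are allowed to be degenerate.

\begin{theorem}\label{thm:double}
Assume \emph{(H)} and $\gamma/\sqrt n\to g\in\R$. Then the random variables
\[\sqrt n\int\varphi(u)\big(\omega_{\Lambda_n}(u)-\E\omega_{\Lambda_n}(u)\big)\,du,
\qquad\varphi\in C_0(\R),\]
converge to a centered Gaussian family in the sense of finite-dimensional
distributions. If $g>0$, the same holds for
$\big((\lambda_i-\E\lambda_i)/\sqrt n\big)_{i\ge1}$, where $\lambda_i$ is the number of
boxes in the $i$-th row. If $g<0$, it holds for the columns.
\end{theorem}

We do not claim that this class of test functions is optimal. The proof is given in
Section~\ref{sec:double}.

\subsection{Approximate factorization is not enough}
One would like to replace (H) by the approximate factorization property. This is
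impossible, whatever centering is used.

\begin{theorem}\label{thm:no}
Fix $\alpha>0$ and a sequence $\delta_n\to0$. There are a Schwartz function $\varphi$
and characters $\chi_n$ with the enhanced approximate factorization property, each an
average of two Thoma characters, such that for every real sequence $(c_n)$
\[\liminf_{n\to\infty}\PP\Big(\Big|\int\varphi\,\omega_{\Lambda_n}-c_n\Big|
\ge\delta_n\Big)\ge\frac12.\]
\end{theorem}

The proof is given in Section~\ref{sec:no}.

\subsection{Example}
In the main example of \cite{DS}, half of the boxes are removed from a rectangle $\nu$
which is drawn as a square. The data are $(\frac12,\delta_0)$, so
$\omega_n^*(u)=\max(|u|,\sqrt2)$ and $\Omega(z)=(z+\sqrt{z^2-2})/2$. The random profile
deviates from $\omega^*_n$ by $(1+o(1))\frac{\log n}{\pi\sqrt n}$. The tilt of the mean
profile which is visible in the figures of \cite{DS} is
$\E\Delta_\infty(u)=-\frac\gamma\pi\arcsin(u/\sqrt2)$ for $|u|<\sqrt2$.

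\subsection{Content of the paper}
In Section~\ref{sec:chain} we realize $\Lambda_n$ by removing boxes at random.
Section~\ref{sec:key} contains the key tool, an estimate which needs no regularity of
the shape. In Section~\ref{sec:tech} we linearize the evolution along the
characteristics of the complex Burgers equation; this method is borrowed from Dyson
Brownian motion and its discrete relatives \cite{HL,GoH}.
Sections~\ref{sec:lln}--\ref{sec:no} contain the proofs of the four theorems.

Points of the upper half-plane $\HH$ are written $z=u+i\eta$. We write $\lesssim$ for an
inequality up to a constant factor, and $\langle\cdot\rangle$ for the predictable
bracket. We use two standard facts on martingales started at $0$. \emph{Freedman's
inequality}: if the jumps are bounded by $b$ and the bracket by $v$, then the supremum
reaches $x$ with probability at most $\exp(-x^2/(2v+2bx/3))$. \emph{The martingale
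central limit theorem} \cite[Chapter VIII]{JS}: if the jumps tend to $0$ uniformly and
the brackets converge in probability to deterministic continuous functions, then the
martingales converge to a centered Gaussian process with that covariance.

\section{Removal of boxes}\label{sec:chain}

\subsection{The Markov chain}
The \emph{position} of the box in row $i$ and column $j$ is $y(\square)=jw-ih$. We
identify removable boxes with their positions. For a Young diagram $\lambda$ the
left-hand side of \eqref{eq:MK} equals
\begin{equation}\label{eq:product}
z\prod_{\square\in\lambda}\frac{(z-y+w)(z-y-h)}{(z-y)(z-y+w-h)},\qquad y=y(\square).
\end{equation}
Hence $\m_\lambda=\frac1n\sum_yc(\lambda,y)\delta_y$, a sum over the removable boxes,
with $\sum_yc(\lambda,y)=|\lambda|$. By Kerov's form of the Pieri rule \cite{Ker00}, the
restriction of $\chi_\lambda$ to partitions of $|\lambda|-1$ is
$\sum_y\frac{c(\lambda,y)}{|\lambda|}\chi_{\lambda-y}$.

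Let $\nu=\lambda^{(m)}\supset\lambda^{(m-1)}\supset\cdots$ be the Markov chain which
removes $y$ from $\lambda$ with probability $c(\lambda,y)/|\lambda|$. If $\chi$ is the
restriction of $\chi_\nu$, then $\lambda^{(n)}$ has the law $\PP_\chi$.

\subsection{Continuous time}
Take $m$ independent clocks, independent of the chain, each of which survives until
time $t\ge\tau$ with probability $\tau/t$. Let $N_t$ be the number of survivors, and put
\[\lambda(t)=\lambda^{(N_t)},\qquad A_t=tN_t/n,\qquad T=\inf\{t\geq\tau:N_t=n\}.\]
Then $A_t$ is a martingale with $A_\tau=1$, and $\lambda(T)=\lambda^{(n)}$. We only
consider $t\in[\tau,2]$.

Dilate $\lambda(t)$ by the factor $t$. Denote the density of the resulting diagram by
$tf_t$ and its cotransition measure by $t\mu_t$. Both $f_t$ and $\mu_t$ have mass $A_t$,
and $\mu_\tau=\sigma$. Let $X_t$ and $G_t$ be their Cauchy transforms. By \eqref{eq:MK},
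\begin{equation}\label{eq:F}
F_t(z):=z-tG_t(z)=z\,e^{tX_t'(z)}.
\end{equation}
We also put $\kappa_t(z)=\int|z-y|^{-2}\mu_t(dy)=|\Im G_t(z)|/\eta$.

Let $U=wU_1-hU_2$ with $U_1,U_2$ independent and uniform on $[0,1]$, and let
$\psi_t(z)=\E_U(z+tU)^{-1}$. A box at the dilated position $y$ is removed at rate
$nt^{-2}\mu_t(dy)$, and then $X_t(z)$ jumps by $-\frac tn\psi_t(z-y)$. Between the jumps
$\partial_tX_t=-zX_t'/t$. So the drift of $X_t(z)$ is
\begin{equation}\label{eq:drift}
-\frac{zX_t'+G_t}{t}+R_t,\qquad\text{where}\quad
R_t(z)=-\frac1t\,\E_U\big[G_t(z+tU)-G_t(z)\big].
\end{equation}
If $\eta\ge2t\eps$, then $|z+tU-y|\ge|z-y|/2$. Since $4/n\le\eps^2$, we get for such $z$
\begin{equation}\label{eq:small}
|R_t|\le4\eps\kappa_t,\qquad|\text{jump}|\le\eps,\qquad
\sum\text{rate}\cdot|\text{jump}|^2\le\eps^2\kappa_t.
\end{equation}

\subsection{Thoma characters}
Fix $n$ and $\alpha$, and let $m\to\infty$ so that the row and column lengths of $\nu$,
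divided by $m$, converge to the $a_i$ and the $b_i$. The restriction of $\chi_\nu$ then
converges to the Thoma character \cite{KOO}. The measure $f_\tau\,du$ converges to
$\sum a_i\Unif[0,nwa_i]+\sum b_i\Unif[-nhb_i,0]$ plus an atom at $0$. Since
$G_\tau+zX_\tau'\to0$ by \eqref{eq:F}, the data converge too. So does $\omega_n^*$,
uniformly, because the densities of diagrams of unit area are $1$-Lipschitz and bounded
by $\min(1,1/|u|)$.

Each Thoma character can thus be approximated arbitrarily well, and \emph{it suffices
to prove Theorems~\ref{thm:lln}, \ref{thm:clt} and \ref{thm:double} for restrictions of
irreducible characters.}

\subsection{The deterministic evolution}
Let $\mu_t^*=\sigma\boxplus\mathrm{sc}_{t-\tau}$ and let $tf_t^*$ be the density of the
diagram with the cotransition measure $t\mu^*_t$. Define $X_t^*,G_t^*,F_t^*,\kappa_t^*$ as
above. Then $f_\tau^*=f_\tau$, and $f_1^*$ is the density of $\omega_n^*$. We will study
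\[d_t=f_t-f_t^*,\qquad D_t=X_t-X_t^*.\]
Note that $td_t$ is $1$-Lipschitz and that $\Im D_t(z)=-\pi P_\eta*d_t(u)$.

Fix a final time $t_1$. The \emph{characteristic} ending at $z\in\C\setminus\R$ is
\[z_t=z-(t_1-t)G_{t_1}^*(z),\qquad \tau\le t\le t_1.\]
We write $\eta_t=\Im z_t$ and $z_t'=\partial z_t/\partial z$. Subordination \cite{Bia97}
states that $G_t^*(z_t)=G^*_{t_1}(z)$. Taking imaginary parts in
$z=z_t+(t_1-t)G_t^*(z_t)$ gives $(t_1-t)\kappa_t^*(z_t)<1$. By Cauchy--Schwarz we get
$|\frac{z-\tilde z}{z_t-\tilde z_t}-1|<1$, and
\begin{equation}\label{eq:sub}
|G_{t_1}^*|\le(t_1-\tau)^{-1/2},\qquad
\Re\frac{z_t-\tilde z_t}{z-\tilde z}\ge\frac12,\qquad\Re z_t'\ge\frac12 .
\end{equation}
Subordination also gives $\partial_tG^*=-G^*G^{*\prime}$, that is,
$\partial_tF^*=-G^*F^{*\prime}$. It follows that
\begin{equation}\label{eq:det}
\partial_tX_t^*=-\frac{zX_t^{*\prime}+G_t^*}{t}.
\end{equation}
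Indeed, both sides vanish at infinity, and by \eqref{eq:F} both have the $z$-derivative
$-(X^{*\prime}+G^*F^{*\prime}/F^*)/t$.

\subsection{Back to a fixed number of boxes}

\begin{lemma}\label{lem:clock}
We have $\PP(\sup_{t\le2}A_t\geq2)\le e^{-n/10}$. For $0<\delta\le\frac18$ let $I_\delta$ be
the interval of those $t\geq\tau$ for which $|\sqrt{t-\tau}-\sqrt{1-\tau}|\le\delta$. Then
$I_\delta\subset[\frac12,\frac32]$, $\PP(T\notin I_\delta)\le2e^{-n\delta^2/4}$, and
$\|f_t^*(t\,\cdot)-f_1^*\|_\infty\le2\delta$ for $t\in I_\delta$.
\end{lemma}

\begin{proof}
The jumps of $A$ are at most $2/n$ in absolute value and
$d\langle A\rangle=A_t\,dt/n$, so the first claim is Freedman's inequality. If
$|\sqrt{t-\tau}-\sqrt{1-\tau}|=\delta$, then
$|t-1|\ge\max(\delta\sqrt{t-\tau},\delta^2)$. The variable $N_t$ is binomial with mean
$n/t$ and variance $n(t-\tau)/t^2$, so Bernstein's inequality gives the bound on $T$.
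Finally, $\partial_t[X_t^*(tz)]=-G_t^*(tz)/t$ by \eqref{eq:det}. Thus
$|X_t^*(tz)-X_1^*(z)|\le4\delta$ by \eqref{eq:sub}, and we let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:depoisson}
Fix $z\in\C\setminus\R$ and let $\phi(y)=\E_V(z-y+V)^{-1}$, where the real random variable
$V$ is bounded uniformly in $n$. If $\int\phi\,d\mu_1$ converges in probability to a
constant $c$, then
\[\sum_{\square\in\lambda^{(n)}}\phi(y(\square))=
\sum_{\square\in\lambda(1)}\phi(y(\square))-cn(A_1-1)+o_\PP(\sqrt n).\]
\end{lemma}

\begin{proof}
With probability at least $1-K^{-2}$ the number $N_1=nA_1$ lies in the window
$|k-n|\le K\sqrt n$. The term removed from $\lambda^{(k)}$ has conditional mean
$\frac nk\int\phi\,d\m_{\lambda^{(k)}}$. By \eqref{eq:MK} this varies by $O(n^{-1/2})$ over
the window, since one box changes $X'(z+V)$ by $O(1/n)$. The partial sums of the
centered terms are $O_\PP(n^{1/4})$ by Doob's inequality.
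\end{proof}

\section{The key tool}\label{sec:key}

\begin{proposition}\label{prop:key}
There are absolute constants $C_0\ge3$ and $C$ with the following property. Let
$r\ge1$ and suppose that
\[\eta_0:=C_0\,\eps\big(r+\log_+\tfrac1\eps\big)\le\tfrac18.\]
Then there is a stopping time $S$ with $\PP(S\le2)\le Ce^{-r}$ such that for $t<S$ we
have $A_t\le2$ and
\begin{align}
|\Im D_t(z)|&\le C_0\,\eps\big(r+\log_+\tfrac1\eta\big)
\qquad\text{for }\eta\ge4\sqrt t\,\eta_0,\label{eq:key1}\\
\|d_t\|_\infty&\le6\eta_0/\sqrt t.\label{eq:key2}
\end{align}
\end{proposition}

Use \eqref{eq:key1} if $4\sqrt t\le\delta$ and \eqref{eq:key2} otherwise. With the
interior estimates for harmonic functions this gives, for each fixed $\delta>0$,
\begin{equation}\label{eq:key3}
|D_t'(z)|\lesssim\eta_0/\eta,\qquad|D_t''(z)|\lesssim\eta_0/\eta^2
\qquad\text{for $t<S$ and $\eta\ge\delta\eta_0$.}
\end{equation}

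\subsection{A transport equation}
The idea is that $D_t$ is transported by a vector field which points towards the real
axis, and does so fastest where the noise is strongest. Put
\[B_t(z)=\frac1t\Big(z-\int_0^1F_t^s\,(F_t^*)^{1-s}\,ds\Big),\qquad
\beta_t(z)=\frac{|\Im B_t(z)|}\eta .\]
By \eqref{eq:F}, $F_t-F_t^*=tD_t'\int_0^1F_t^s(F_t^*)^{1-s}ds$. Subtracting
\eqref{eq:det} from \eqref{eq:drift}, we find that the drift of $D_t$ is
\begin{equation}\label{eq:transport}
-B_tD_t'+R_t .
\end{equation}
A convex combination of diagrams is a diagram. By \eqref{eq:MK}, $B_t$ is therefore the
Cauchy transform of a positive measure of mass $(A_t+1)/2$. In particular
$\Im B_t=-\eta\beta_t$ and $|B_t'|\le\beta_t$.

\begin{lemma}\label{lem:mean}
There is an absolute constant $C_1$ such that $\kappa_t(z)\le C_1\beta_t(z)$ whenever
$|tD_t'(z)|\le20$.
\end{lemma}

\begin{proof}
We have $\Im F=\eta(1+t\kappa)$, $\Im F^*\ge\eta$ and $|F^*/F|\ge e^{-20}$. The concavity
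of $\log\sin$ and of $\sin$ on $(0,\pi)$ gives, respectively,
\[\Im\big(F^s(F^*)^{1-s}\big)\ge\eta(1+t\kappa)^s,\qquad
\Im\big(F^s(F^*)^{1-s}\big)\ge se^{-20}\eta(1+t\kappa).\]
Integrating over $s$ we get $t\beta\ge\frac12\log(1+t\kappa)$ and
$1+t\beta\ge\frac12e^{-20}(1+t\kappa)$. Use the first bound if $t\kappa\le4e^{20}$ and
the second otherwise.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $p=3+5C_1$ and
\[Z_t=\int_\HH\Phi_tW_t\,du\,d\eta,\qquad\Phi_t=\cosh\frac{\Im D_t}\eps-1,\qquad
W_t=(\eta-\sqrt t\,\eta_0)_+^p\,e^{-\eta}.\]
Let $S$ be the first time at which $Z_t>e^r$ or $A_t>2$.

\smallskip\emph{The bounds before $S$.} Let $4\sqrt t\eta_0\le\eta\le1$. The function
$\Phi_t$ is subharmonic, and $W_t\ge e^{-2}(\eta/4)^p$ on the disc of radius $\eta/2$
around $z$. Hence $\Phi_t(z)\le C_p\eta^{-p-2}e^r$. This is \eqref{eq:key1}, with a
constant $C_0$ which depends only on $p$. It extends to $\eta\geq1$ by the maximum
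principle.

In particular, for $\eta\ge4\sqrt t\eta_0$ we have
$|\Im D_t|\le\eta_0(1+\log_+t^{-1/2})\le\eta_0\sqrt{2/t}$. The function
$2P_\eta-P_{2\eta}$ is a probability density whose first absolute moment is
$\frac{2\log4}{\pi}\eta<\eta$. Convolving $d_t$ with it for $\eta=4\sqrt t\eta_0$ gives
$\|d_t\|_\infty\le\eta/t+\frac3\pi\eta_0\sqrt{2/t}$, and \eqref{eq:key2} follows.

On the support of $W_t$ we now have $|tD_t'|\le\pi t\|d_t\|_\infty/\eta\le6\pi$ and
$\eta\ge2t\eps$. So Lemma~\ref{lem:mean} and \eqref{eq:small} apply there.

\smallskip\emph{The drift of $Z$.} For $|j|\le1$ we have
$\cosh(x+j)-\cosh x-j\sinh x\le j^2\cosh x$. Regard $B_t$ as a vector field on $\HH$. By
\eqref{eq:transport} and \eqref{eq:small}, the drift of $\Phi_t$ is at most
\[-B_t\cdot\nabla\Phi_t+5\kappa_t(\Phi_t+1).\]
We multiply by $W_t$ and integrate by parts. There are no boundary terms, because
$D_t$ and $B_t$ are $O(1/|z|)$ and $W_t$ vanishes for small $\eta$. We have
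\[\operatorname{div}B_t=2\Re B_t'\le2\beta_t,\qquad
\eta\,\partial_\eta W_t\ge(p-\eta)W_t,\qquad\partial_tW_t\le0.\]
So for $t<S$ the drift of $Z_t$ is at most
\[\int_\HH(2-p+\eta+5C_1)\,\beta_t\Phi_tW_t+5\int_\HH\kappa_tW_t .\]
In the first integral $(\eta-1)\beta_t\le1$, since $\beta_t\le\frac32\eta^{-2}$. In the
second, $\int\kappa_t\,du=\pi A_t/\eta$. Thus the drift is at most
$Z_t+10\pi\Gamma(p)$.

Since $Z_\tau=0$, Gronwall's lemma gives $\E Z_{S\wedge2}\le C$. By Markov's inequality
and Lemma~\ref{lem:clock}, $\PP(S\le2)\le Ce^{-r}+e^{-n/10}$. This suffices because
$r\le1/\eps\le\sqrt n$.\qed

\section{Technical results}\label{sec:tech}

\subsection{Decomposition along characteristics}
Fix $t_1\in[\frac12,\frac32]$ with $t_1\geq\tau$. Let $M_t(z)$ be the martingale obtained
by compensating the sum of $-\frac s{\sqrt n}\psi_s(z_s-y)$ over the removals $(s,y)$
with $s\le t\wedge S$. Since $\partial_tz_t=G_t^*(z_t)$, equations \eqref{eq:F},
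\eqref{eq:drift} and \eqref{eq:det} give, for $t\le t_1\wedge S$,
\begin{equation}\label{eq:decomp}
D_t(z_t)=\frac{M_t(z)}{\sqrt n}+\int_\tau^t(H_s+R_s)(z_s)\,ds,\qquad
H_t=\frac{F_t^*}{t^2}\big(e^{tD_t'}-1-tD_t'\big).
\end{equation}
The brackets are
\begin{equation}\label{eq:bracket}
\langle M(z),M(\tilde z)\rangle_t=\int_\tau^{t\wedge S}\!\!\int
\psi_s(z_s-y)\,\psi_s(\tilde z_s-y)\,\mu_s(dy)\,ds .
\end{equation}

\begin{lemma}\label{lem:mclt}
Assume \emph{(H)}, and let $t_1=1$, $r\to\infty$ and $\eta_0\to0$. Then the
finite-dimensional distributions of $M_1(z)-\sqrt n(A_1-1)G(z)$ converge to those of
$\mathcal X(z)-\E\mathcal X(z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:key3} and \eqref{eq:F}, $G_s-G_s^*\to0$ locally uniformly in $z$ and
uniformly in $s<S$. Also $\PP(S>1)\to1$. So the inner integral in \eqref{eq:bracket} is
\[\frac{G_s^*(\tilde z_s)-G_s^*(z_s)}{z_s-\tilde z_s}+o(1)
=-\partial_s\log\frac{z_s-\tilde z_s}{z-\tilde z}+o(1).\]
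Hence the brackets converge, and the limit at time $1$ is
$\log\frac{\Omega(z)-\Omega(\tilde z)}{z-\tilde z}$. The martingale $\sqrt n(A_t-1)$ has
the same form with $\psi=1$. Its brackets with $M(z)$ and with itself tend to
$(1-\tau_\infty)G(z)$ and $1-\tau_\infty$. All jumps are $O(n^{-1/2})$, so the martingale
central limit theorem applies.
\end{proof}

\subsection{Linearization near the real axis}\label{sec:lin}
In this subsection and in the proofs of Theorems~\ref{thm:lln}(b) and \ref{thm:clt},
$\alpha$ converges in $(0,\infty)$ and $r=10\log n$ unless stated otherwise. Put
\[L=\log\frac1{\eta_0}=\Big(\frac12+o(1)\Big)\log n,\qquad
\varrho(z)=\frac{\eta_0}{\eta\,\sin\arg F^*_{t_1}(z)},\qquad J_t=\frac{|z_t'|}{\eta_t}.\]
Thus $\eps\asymp n^{-1/2}$ and $\eta_0\asymp\eps L$.

\begin{proposition}\label{prop:lin}
Fix $\varrho_0$. The following holds uniformly over $z\in\HH$ with
$\varrho=\varrho(z)\le\varrho_0$.

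\emph{(a)} The jumps of $M(z)$ are $O(1/L)$, and
$\langle\Im M(z)\rangle_t=\frac12\log(J_{t\wedge S}/J_\tau)+O(\varrho)=O(L)$.

\emph{(b)} With probability $1-O(n^{-10})$,
\[\sqrt n\,D_{t_1}(z)=M_{t_1}(z)-\frac\gamma2\log z_\tau'+O(\varrho L^{3/4}).\]
\end{proposition}

\begin{proof}
All functions are evaluated at $z_t$, and time integrals run up to $t_1\wedge S$. The
value $F=F_t^*(z_t)$ does not depend on $t$. The function $\eta_t$ is affine in $t$ and
extends to the value $\Im F$ at $t=0$. Therefore
\begin{equation}\label{eq:ints}
\int\frac{dt}{\eta_t^2}\le\int\frac{dt}{\eta^{1/2}\eta_t^{3/2}}\le\frac{2t_1}{\eta\Im F}.
\end{equation}
So $e_t:=|F|\eta_0/\eta_t^2$ satisfies $\int e_t\,dt\lesssim\varrho$. Note also that
$\eps L/\eta\lesssim\eta_0/\eta\le\varrho$, which gives the bound on the jumps.

Since $|F_t^{*\prime}(\zeta)|\le\Im F_t^*(\zeta)/\Im\zeta$, we have $|F_t^*|\lesssim|F|$
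on the disc of radius $\eta_t/2$ around $z_t$. By \eqref{eq:F} and \eqref{eq:key3},
$|G_t-G_t^*|\lesssim\eta_te_t$ on this disc. Hence
\begin{equation}\label{eq:compare}
|\kappa_t-\kappa_t^*|+|G_t'-G_t^{*\prime}|\lesssim e_t,\qquad
\int\kappa_t\,dt\le\log\frac{\eta_\tau}\eta+O(\varrho)\lesssim L .
\end{equation}
We will use the identities
\[\int\Big(\Im\frac1{z_t-y}\Big)^2\mu_t(dy)=\eta_t^2\int\frac{\mu_t(dy)}{|z_t-y|^4}
=\frac{\kappa_t+\Re G_t'}2,\qquad
\partial_t\log J_t=\kappa_t^*+\Re G_t^{*\prime}\ge0.\]
As $\psi_t(z_t-y)=(1+O(\eps/\eta))/(z_t-y)$, part (a) follows from \eqref{eq:bracket} and
\eqref{eq:compare}.

Similarly, $R_t=-(\E U)G_t'+O(\eps^2\kappa_t/\eta)$, where $\E U=-\gamma/(2\sqrt n)$, and
$G_t^{*\prime}=\partial_t\log z_t'$. On the event $S>t_1$ this gives
\[\sqrt n\int R_t\,dt=-\frac\gamma2\log z_\tau'+O(\varrho).\]

It remains to bound $H_t$, for which we first improve the estimate on $D'_t$.
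Differentiate \eqref{eq:decomp} in $z$:
\begin{equation}\label{eq:deriv}
z_t'D_t'=\frac{M_t'(z)}{\sqrt n}+\int_\tau^tz_s'\,(H_s'+R_s')\,ds .
\end{equation}
By \eqref{eq:key3}, $|H_s'|\lesssim e_s|D_s'|$. Since $J_t$ increases to
$J_{t_1}=1/\eta$,
\[\Sigma:=\int|z_t'|^2\int\frac{\mu_t(dy)}{|z_t-y|^4}\,dt
=\frac12\int J_t^2\big(\partial_t\log J_t+O(e_t)\big)\,dt\lesssim\eta^{-2}.\]
We have $|R_t'|\lesssim\eps\int|z_t-y|^{-3}\mu_t(dy)$, so Cauchy--Schwarz gives
$\int|z_t'R_t'|\,dt\lesssim\eps\sqrt{\Sigma L}$. The real and imaginary parts of $M'(z)$
have brackets $O(\Sigma)$ and jumps $O(1/(L\eta))$. By Freedman's inequality,
$\sup_t|M_t'(z)|\lesssim\sqrt L/\eta$ with probability $1-O(n^{-10})$.

On this event Gronwall's lemma, \eqref{eq:deriv} and $|z_t'|\ge\frac12$ yield
$|D_t'|\lesssim\eps\sqrt L/\eta$. We combine this with \eqref{eq:key3} and
\eqref{eq:ints}:
\[\sqrt n\int|H_t|\,dt\lesssim\sqrt n\,|F|\int
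\Big(\frac{\eps\sqrt L}\eta\Big)^{1/2}\Big(\frac{\eta_0}{\eta_t}\Big)^{3/2}dt
\lesssim\varrho L^{3/4}.\qedhere\]
\end{proof}

Put $Y_t(z)=-\Im M_t(z)$. By \eqref{eq:sub}, $|\arg z_\tau'|\le\pi/2$, so part (b) gives
\begin{equation}\label{eq:Y}
\pi\sqrt n\,P_\eta*d_{t_1}(u)=Y_{t_1}(z)+O(L^{3/4}).
\end{equation}
For real $\theta$ let $\Gamma^\theta_t$ be the compensator of the sum of
$e^{\theta j}-1-\theta j$ over the jumps $j$ of $Y$. Then
$\exp(\theta Y_t-\Gamma_t^\theta)$ is a martingale, and by part (a)
\begin{equation}\label{eq:exp}
\Gamma_t^\theta=\frac{\theta^2}4\log\frac{J_{t\wedge S}}{J_\tau}+O(1).
\end{equation}

\section{Law of large numbers. Proof of Theorem~\ref{thm:lln}}\label{sec:lln}

\subsection{Proof of part (a)}
If $\eta_0>\frac18$ there is nothing to prove, since
$\|\omega_{\Lambda_n}-\omega_n^*\|_\infty\le2$. Otherwise we write
\begin{equation}\label{eq:split}
\tfrac12(\omega_{\Lambda_n}-\omega_n^*)=d_T(T\,\cdot)+\big(f_T^*(T\,\cdot)-f_1^*\big)
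\end{equation}
and apply \eqref{eq:key2} and Lemma~\ref{lem:clock} with $\delta=\eps r$.\qed

\subsection{Reduction of part (b) to a deterministic time}
Let $[t_-,t_+]=I_\delta$ with $\delta=\sqrt{L/n}$. By Lemma~\ref{lem:clock}, with
probability tending to one $\lambda(t_+)\subset\lambda^{(n)}\subset\lambda(t_-)$, while
$f^*_{t_\pm}(t_\pm\cdot)$ and $f_1^*$ differ by $o(L/\sqrt n)$. So it suffices to prove,
for a deterministic $t_1\to1$ and $d=d_{t_1}$, that
\begin{equation}\label{eq:goal}
\pi\sqrt n\,\|d\|_\infty\le(1+o_\PP(1))L,\qquad
\pi\sqrt n\,\sup d\ge(1-o_\PP(1))L .
\end{equation}

\subsection{The upper bound}
Assume $S>t_1$. For $|u|\ge\sqrt n$ we have $|d(u)|\lesssim n^{-1/2}$, because a density
is at most the area divided by $|u|$. As $d$ is Lipschitz, it is enough to consider the
$O(n)$ points $u\in\eps\mathbb Z$ with $|u|\le\sqrt n$.

Let $\xi,\xi^*\in[0,1]$ be the functions $(1-\omega')/2$ for the diagrams with the
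densities $t_1f_{t_1}$ and $t_1f^*_{t_1}$. Then
\[t_1d'=\xi^*-\xi,\qquad\vartheta(z):=\arg F_{t_1}^*(z)=\pi P_\eta*\xi^*(u).\]
Fix $K\ge1$. For each $u$ choose, by continuity, $\eta=\eta(u)$ with
$\varrho(u+i\eta)=K^3$, and put $z_u^\pm=u\pm K\eta+i\eta$. These points are
deterministic. Harnack's inequality for $\vartheta$ and $\pi-\vartheta$ gives
$\varrho(z_u^\pm)\le C_K$.

Suppose that $\vartheta(u+i\eta)\le\pi/2$. Then
\[\int_{u-2K\eta}^{u+2K\eta}\xi^*\le(1+4K^2)\,\eta\,\vartheta(u+i\eta)\le8\eta_0/K.\]
Since $t_1d'\le\xi^*$, we have $d\ge d(u)-16\eta_0/K$ on the left half of this interval
and $d\le d(u)+16\eta_0/K$ on its right half. If $\vartheta(u+i\eta)>\pi/2$ we use
$t_1d'\ge-(1-\xi^*)$ instead, and the two halves exchange roles. The kernel $P_\eta$
centered at $u\pm K\eta$ has mass at most $1/K$ outside the corresponding half. Together
with \eqref{eq:key2} this gives, with an absolute constant $C$,
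\begin{equation}\label{eq:smooth}
|d(u)|\le\max_\pm|P_\eta*d(u\pm K\eta)|+C\eta_0/K .
\end{equation}

By \eqref{eq:sub}, $J_{t_1}/J_\tau\le2\eta_\tau/\eta\le2+4\kappa_{t_1}^*(z)$. For large $n$
we have $\eta(u)\ge\eps$, hence
$\kappa^*_{t_1}(z_u^\pm)\le C_K\kappa^*_{t_1}(u+i\eps)$. Now \eqref{eq:exp} with
$\theta=\pm2$ gives
\[\sum_{u,\pm}\E\,e^{2|Y_{t_1}(z_u^\pm)|}\lesssim\sum_u\big(1+\kappa^*_{t_1}(u+i\eps)\big)
\lesssim n+\eps^{-2}\lesssim n .\]
So $\max|Y_{t_1}(z_u^\pm)|\le\frac12\log n+O_\PP(1)$. With probability tending to one,
\eqref{eq:Y} holds at all the points $z_u^\pm$. We insert this in \eqref{eq:smooth} and
let $n\to\infty$ and then $K\to\infty$. This proves the first half of \eqref{eq:goal}.

\subsection{The lower bound}
We use a truncated second moment, as in the theory of Gaussian multiplicative chaos
\cite{Ber}.

\smallskip\emph{A regular interval.} From
$1/z_\tau'=1+(t_1-\tau)G_\tau^{*\prime}(z_\tau)$, $(t_1-\tau)\kappa^*_\tau(z_\tau)<1$ and
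Jensen's inequality we get
\[\Re\frac1{z_\tau'}\ge(t_1-\tau)(\kappa_\tau^*+\Re G_\tau^{*\prime})(z_\tau)
\ge2(t_1-\tau)\big(\Im G_{t_1}^*(z)\big)^2.\]
Since $\tau_\infty<1$, it follows that $|G_{t_1}^{*\prime}|\lesssim(\Im G_{t_1}^*)^{-2}$.
So the functions $(\Im G_{t_1}^*)^3$ are uniformly Lipschitz, and they converge locally
uniformly up to the real axis. The bounded harmonic function $\Im G$ cannot vanish on
all of $\R$. Hence there is an interval $I$ of length at most $1$ such that, for large
$n$, $|\Im G^*_{t_1}|\gtrsim1$ and $|G_{t_1}^{*\prime}|\lesssim1$ on $I+i\eta_0$.

Let $u_1,\dots,u_k$ be the points of $I\cap\eta_0\mathbb Z$, so that $k\asymp e^L$, and
let $Y^j=Y(u_j+i\eta_0)$. Put $s_t=\eta_0+t_1-t$. On the corresponding characteristics
\[\varrho\lesssim1,\qquad\eta_t\asymp s_t,\qquad J_t\asymp1/s_t,\qquad
|G_t(z_t)|\lesssim1\quad(t<S).\]

\smallskip\emph{Exponential martingales.} Fix $\theta\in(0,2)$ and $\delta\in(0,1)$ with
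$b:=\theta^2(1+\delta)/4<1$. Define $t_0$ by $s_{t_0}=\eta_0^\delta$. Let
$\cE_j^\theta(t)$, $t\ge t_0$, be the exponential martingale of $\theta Y^j$, normalized
to equal $1$ at $t_0$. By \eqref{eq:exp}, for $t_0\le t\le t_1\wedge S$,
\begin{equation}\label{eq:E}
\log\cE_j^\theta(t)=\theta(Y^j_t-Y^j_{t_0})
-\frac{\theta^2}4\log\frac{\eta_0^\delta}{s_t}+O(1),
\end{equation}
and the same holds with $\theta(1\pm\delta)$ in place of $\theta$. Write
$\cE_j=\cE_j^\theta$, and let $\mathcal A_j$ be the event that $\cE_j(t)\le s_t^{-b}$ for
all $t\in[t_0,t_1]$.

\smallskip\emph{The first moment.} Let $\varsigma$ be the first time at which this
inequality fails. If $\varsigma\le t_1$, then $\varsigma\le S$, and by \eqref{eq:E}
\[\cE_j(\varsigma)\le\cE_j(\varsigma)^{1+\delta}s_\varsigma^{b\delta}
\lesssim\eta_0^{b\delta^2}\,\cE_j^{\theta(1+\delta)}(\varsigma).\]
By optional stopping, $\E[\cE_j(t_1);\mathcal A_j]\to1$ uniformly in $j$.

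\smallskip\emph{The second moment.} Let $x=|u_j-u_{l}|>0$. By \eqref{eq:sub}, each
real $y$ is at distance at least $x/4$ from one of the two characteristics. Also
$|\Im\psi_t(z_t-y)|\le4\eta_t/|z_t-y|^2$, and the $\mu_t$-integral of this bound is
$O(1)$. Hence the drift of $\cE_j\cE_l$ is at most $Cs_tx^{-2}\cE_j\cE_l$.

If $x\ge\eta_0^{\delta/2}$, this gives $\E\,\cE_j(t_1)\cE_l(t_1)\le1+o(1)$. For any
$x\ge0$ let $t_*=\max(t_0,t_1-x)$. The drift after $t_*$ contributes a bounded factor, so
\[\E[\cE_j(t_1)\cE_l(t_1);\mathcal A_j]\lesssim
\E\big[\cE_j(t_*)\cE_l(t_*);\ \cE_j(t_*)\le s_{t_*}^{-b}\big]\lesssim(\eta_0+x)^{-b}.\]
(If $t_*=t_0$, the middle expectation equals $1$.) Since $b<1$, the pairs with
$x<\eta_0^{\delta/2}$ contribute $o(k^2)$ in total. We conclude that
\begin{equation}\label{eq:L2}
\frac1k\sum_j\cE_j(t_1)\mathbf 1_{\mathcal A_j}\longrightarrow1\qquad\text{in mean square.}
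\end{equation}

\smallskip\emph{Conclusion.} Let $\mathcal B_j$ be the event that $S>t_1$ and
$Y^j_{t_1}-Y^j_{t_0}\le(1-\delta)^2\theta L/2$. On this event \eqref{eq:E} gives
\[\cE_j(t_1)\lesssim e^{-\theta^2\delta^2(1-\delta)L/4}\,\cE_j^{\theta(1-\delta)}(t_1),\]
so $\E[\cE_j(t_1);\mathcal B_j]\to0$ uniformly in $j$. In view of \eqref{eq:L2}, with
probability tending to one some $\mathcal B_j$ fails.

Finally, \eqref{eq:exp} with the exponent $-4/\sqrt\delta$ gives
$\PP(Y^j_{t_0}\le-2\sqrt\delta L)\lesssim e^{-4L}$. So with probability tending to one
\[\max_jY^j_{t_1}\ge\big((1-\delta)^2\theta/2-2\sqrt\delta\big)L .\]
We use \eqref{eq:Y} and let $\delta\to0$ and then $\theta\to2$. This completes the proof
of \eqref{eq:goal}.\qed

\section{Central Limit Theorem. Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

Take $t_1=1$ and fix $z\in\HH$. Then $\varrho(z)=O(\eta_0)$, $z_\tau'\to\Omega'(z)$, and
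$G_1\to G$ locally uniformly in probability. Lemma~\ref{lem:depoisson} with $V=U$ and
Proposition~\ref{prop:lin}(b) give
\[\frac12\int\frac{\Delta_n(v)}{z-v}\,dv
=M_1(z)-\sqrt n(A_1-1)G(z)-\frac{\gamma_\infty}2\log\Omega'(z)+o_\PP(1).\]
By Lemma~\ref{lem:mclt}, the finite-dimensional distributions of the harmonic functions
$P_\eta*\Delta_n(u)$ converge to those of $-\frac2\pi\Im\mathcal X$.

For tightness we use Proposition~\ref{prop:key} with a fixed $r$, together with
\eqref{eq:split} and Lemma~\ref{lem:clock}. For large $n$, with probability at least
$1-Ce^{-r}$,
\begin{equation}\label{eq:tight}
\|P_\eta*\Delta_n\|_\infty\le C\big(r+\log\tfrac1\eta\big)\qquad
\text{for all }0<\eta\le1.
\end{equation}
Indeed, for $\eta\ge8\eta_0$ this follows from \eqref{eq:key1}. For smaller $\eta$ it
follows from \eqref{eq:key2}, since then $\log\frac1\eps\le2\log\frac1\eta$.

By \eqref{eq:tight} the functions $(\frac\eta{1+|u|})^sP_\eta*\Delta_n(u)$ are uniformly
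small outside compact subsets of $\R\times(0,1]$. By harmonicity they are equicontinuous
on compact subsets. Hence they converge in distribution in $C_0(\R\times(0,1])$, of
which $\mathcal C^{-s}$ is isometrically a closed subspace.\qed

\section{Varying $\alpha$. Proof of Theorem~\ref{thm:double}}\label{sec:double}

\subsection{A variance bound for all $\alpha$}

\begin{lemma}\label{lem:var}
For every bounded function $\phi$ of the boxes and every $k\le m$,
\[\Var\sum_{\square\in\lambda^{(k)}}\phi(\square)\le4(k+2)\|\phi\|_\infty^2 .\]
\end{lemma}

\begin{proof}
Let $x,y$ be distinct removable boxes of $\lambda$. Then $|x-y|\ge w+h$, and
\eqref{eq:product} gives
\[c(\lambda-x,y)=c(\lambda,y)\Big(1+\frac{wh}{(y-x+w)(y-x-h)}\Big)\ge c(\lambda,y).\]
Put $c(\lambda,y)=0$ if $y$ is not removable. Let $\Theta(\lambda)$ be the expectation of
our sum for the chain started at $\lambda$, and let
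$\nabla(\lambda,x)=\Theta(\lambda)-\Theta(\lambda-x)$. For $|\lambda|>k$ we have
$|\lambda|\Theta(\lambda)=\sum_yc(\lambda,y)\Theta(\lambda-y)$.

Let $|\lambda|\ge k+2$, and subtract the same equation for $\lambda-x$. Since
$c(\lambda,x)-1=\sum_{y\ne x}(c(\lambda-x,y)-c(\lambda,y))$, the result is
\[|\lambda|\,\nabla(\lambda,x)=\sum_{y\ne x}c(\lambda,y)\nabla(\lambda-y,x)
+\sum_{y\ne x}\big(c(\lambda-x,y)-c(\lambda,y)\big)\nabla(\lambda-x,y).\]
The coefficients on the right are non-negative and sum to $|\lambda|-1$. For
$|\lambda|=k+1$ we have $|\nabla|\le2\|\phi\|_\infty$. By induction
$|\nabla(\lambda,x)|\le2\|\phi\|_\infty(k+1)/|\lambda|$. This bounds the increments of
the martingale $\Theta(\lambda^{(j)})$, and it remains to sum their squares.
\end{proof}

Consider the real functions $\varphi\in C_0(\R)$ for which
$n^{-1/2}\sum_{\square\in\lambda^{(n)}}\varphi(y(\square))$, minus its mean, converges to
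a centered Gaussian law. By the lemma this set is closed under uniform limits, and
$\varphi$ may be replaced by any sequence $\varphi_n\to\varphi$. By uniform integrability
it is enough to prove convergence after subtracting \emph{some} constants.

The real and imaginary parts of $(z-y)^{-1}$, for $z$ in any open subset of $\HH$, span a
dense subspace of $C_0(\R)$. Also, the density $f$ of $\Lambda_n$ satisfies
$\int\varphi f=\frac1n\sum_\square\E_U\varphi(y(\square)-U)$. So the first claim of the
theorem reduces to the following statement.
\begin{itemize}
\item[$(*)$] Let $V=U$ if $g=0$ and $V=wU_1$ if $g>0$. For $z$ in some open subset of
$\HH$, the variables $n^{-1/2}\sum_{\square\in\lambda^{(n)}}\E_V(z-y(\square)+V)^{-1}$,
shifted by suitable constants, are asymptotically jointly Gaussian.
\end{itemize}
The case $g<0$ follows by transposing the diagrams, which exchanges $w$ and $h$.

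\subsection{The case $g=0$}
Here $\eps\to0$. Take $r=\eps^{-1/2}$, so that $\eta_0\to0$. Let $t_1=1$ and fix $z$.
Lemma~\ref{lem:var} and $\Var N_t\le\E N_t=n/t$ give
$\Var X_t(\zeta)\lesssim1/(n(\Im\zeta)^2)$.

Mark an independent copy of the process with tildes. By \eqref{eq:key3}, \eqref{eq:F}
and Cauchy's formula, for $t<S\wedge\tilde S$,
\[|H_t-\tilde H_t|(z_t)+|R_t-\tilde R_t|(z_t)\lesssim
\eta_0\oint_{|\zeta-z_t|=\eta/2}|X_t-\tilde X_t|\,|d\zeta| .\]
The right-hand side has expectation $o(n^{-1/2})$, uniformly in $t$. So the integral in
\eqref{eq:decomp} is within $o_\PP(n^{-1/2})$ of an independent copy of itself, and
hence of its median. Now $(*)$ follows from Lemmas~\ref{lem:mclt} and
\ref{lem:depoisson}.

\subsection{The case $g>0$}
Here $h\to g$ and $w=1/(nh)$. We stop the process when $A_t$ reaches $2$. We use the
rational function
\[Q_\lambda(z)=\prod_{\square\in\lambda}\frac{z-y(\square)}{z-y(\square)+w}
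=\prod_{i\geq 1}\frac{z+ih-w\lambda_i}{z+ih},\]
a classical generating function of shifted symmetric functions.

\smallskip\emph{Exact martingales.} The product \eqref{eq:product} equals
$zQ_\lambda(z-h)/Q_\lambda(z)$, and $Q_{\lambda-y}=(1+\frac w{z-y})Q_\lambda$. Therefore
\[\sum_yc(\lambda,y)\big(Q_{\lambda-y}(z)-Q_\lambda(z)\big)
=\frac zh\big(Q_\lambda(z)-Q_\lambda(z-h)\big).\]
The operator on the right has the eigenvalue $-j$ on the function
\[\frac{j!\,h^j}{(z+h)\cdots(z+jh)}=z\int_0^\infty e^{-zv}(1-e^{-hv})^j\,dv .\]
We may write $Q_\lambda(z)=z\int_0^\infty e^{-zv}\Psi_\lambda(1-e^{-hv})\,dv$ with a
polynomial $\Psi_\lambda$. The box $y$ is removed at rate $c(\lambda,y)/t$, so
$t\mapsto\Psi_{\lambda(t)}(ts)$ is a martingale for each $s$.

Put $\phi_t(v)=\Psi_{\lambda(t)}(1-e^{-htv})$. For $t\le t_1\le1$ define $v_t$ by
$(1-e^{-htv_t})/t=(1-e^{-ht_1v})/t_1$. Then $\phi_t(v_t)$ is a martingale, and
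$v_t\le v$ by concavity.

\smallskip\emph{Bounds.} Let $K=3/g$. The measure
$\pi_t=\frac tn\sum_{\square\in\lambda(t)}\Unif[ty(\square)-tw,\,ty(\square)]$ has mass
$A_t$. For large $n$ both $\pi_t$ and $\mu_t$ are supported in $(-\infty,K]$. For
$\Re z>2K$,
\begin{equation}\label{eq:q}
q_t(z):=Q_{\lambda(t)}(z/t)=\exp\Big(-\frac1h\int\frac{\pi_t(dy)}{z-y}\Big)
=z\int_0^\infty e^{-zv}\phi_t(v)\,dv.
\end{equation}
Let $\hat\pi_t(v)=\int e^{yv}\pi_t(dy)$ and let $\star$ be convolution on $\R_+$. Expanding
the exponential gives
\begin{equation}\label{eq:phi}
\phi_t=\sum_{j\geq0}\frac{(-1/h)^j}{j!}\,1\star\hat\pi_t^{\star j},
\qquad\text{hence}\qquad|\phi_t(v)|\le e^{2Kv}.
\end{equation}
A removal at the dilated position $y$ changes $\phi_t(v_t)$ by $\frac tn\,j_t(v,y)$, where
\[j_t(v,y)=\frac1h\int_0^{v_t}e^{y(v_t-s)}\phi_t(s)\,ds,\qquad
|j_t(v,y)|\le\frac{e^{2Kv}}{h(2K-y)} .\]
So the martingales $\sqrt n\,\phi_t(v_t)$ have the brackets
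\begin{equation}\label{eq:br2}
\iint j_t(v,y)\,j_t(\tilde v,y)\,\mu_t(dy)\,dt=O\big(e^{2K(v+\tilde v)}\big).
\end{equation}

\smallskip\emph{Convergence.} We have $f_t\,du=\pi_t*\Unif[0,th]$ and
$G_t=z(1-e^{tX_t'})/t$. These relations pass to vague limits, also when $t\to0$, and in
the limit each of $\pi_t$ and $\mu_t$ determines the other. Thus $\pi_t$ converges
vaguely if and only if $\mu_t$ does.

By (H) and \eqref{eq:phi}, the deterministic functions $\phi_\tau$ converge locally
uniformly. By \eqref{eq:br2}, $\phi_{t_1}(v)-\phi_\tau(v_\tau)\to0$ in probability. By
\eqref{eq:q} and dominated convergence, for each $t\in(\tau_\infty,1]$, and for $t=1$, the
functions $\phi_t$ and the measures $\pi_t,\mu_t$ converge in probability to
deterministic limits. Thanks to the decay of $j_t$ in $y$, the brackets \eqref{eq:br2}
converge too, as do the brackets with $\sqrt nA_t$.

Integrate the martingales $\phi_t(v_t)$, for $t_1=1$, against $ze^{-zv}dv$. The
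martingale central limit theorem shows that $\sqrt n\,q_1(z)$ and $\sqrt nA_1$, shifted
by constants, are asymptotically jointly Gaussian. The same holds for
$\sqrt n\log q_1(z)$, since $q_1(z)$ has a non-zero limit. Now $(*)$ follows from
\eqref{eq:q} and Lemma~\ref{lem:depoisson}.

\subsection{The rows}
Let $g>0$. By Lemma~\ref{lem:var}, $w(\lambda_i-\E\lambda_i)\to0$ in probability. Any
joint limit point $(x_i)$ of the bounded numbers $w\E\lambda_i$ describes the limit
shape as the union of the rectangles $[0,x_i]\times[(i-1)g,ig]$. We have just seen that
$f_1$ converges, so the limit point is unique.

Hence the position of the last box of row $i$ converges in probability to
$y_i=x_i-ig$, and $y_i-y_{i+1}\ge g$. (For an empty row we use the position $-ih$.) Let
$\varphi_i$ be continuous, equal to $1$ within distance $g/4$ of $y_i$, and equal to $0$
beyond distance $g/2$. With probability tending to one, the rows before the $i$-th end
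to the right of the support of $\varphi_i$, the later rows end to its left, and row $i$
ends where $\varphi_i=1$. On this event $\sum_\square\varphi_i(y(\square))-\lambda_i$ is a
deterministic constant. So the claim for the rows follows from the one for
$\varphi_1,\varphi_2,\dots$.\qed

\section{A counterexample. Proof of Theorem~\ref{thm:no}}\label{sec:no}

Let $K\ge2$ be an integer and $\vartheta\in\{0,\frac12\}$. Put $R=nw=\sqrt{\alpha n}$,
$N=K\lfloor R/(2K)\rfloor$ and $R'=R-N$. Let $\chi_n^{K,\vartheta}$ be the Thoma character
with $b_i=0$ for which the numbers $Ra_i$ are
\[\sin^2\frac{\pi(j+\vartheta)}K\quad(1\le j\le N)\qquad\text{and}\qquad
\sin^2\frac{\pi j}{R'}\quad(1\le j\le R').\]
There are at most $R$ of them, so $\sum a_i\le1$.

Let $v_l=\int_0^1\sin^{2l}(\pi x)\,dx$. For $2\le l<K$ the $l$-th powers of the first
group sum to exactly $Nv_l$. Those of the second group sum to $R'v_l+O_l(1/R')$, by the
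trapezoidal rule. So, uniformly over $K>l$,
\begin{equation}\label{eq:moments}
n^{(l-1)/2}\chi_n^{K,\vartheta}(l)=\frac1R\sum_i(Ra_i)^l=v_l+O_l(1/n),
\end{equation}
and the left-hand side does not depend on $\vartheta$.

For fixed $K$ the measures $\sigma_n$ converge to a measure $\sigma^{K,\vartheta}$ on
$[0,1]$. The two values of $\vartheta$ give different moments of order $K-1$, because the
$K$-th powers of the first group have the mean $v_K+2(-4)^{-K}\cos2\pi\vartheta$. Free
convolution with $\mathrm{sc}_1$ is injective. By Theorem~\ref{thm:lln}(a), the profiles
therefore converge in probability to two different shapes $\omega^{K,0}$ and
$\omega^{K,1/2}$. By Baire's theorem there is a Schwartz function $\varphi$ such that
\[\rho_K:=\Big|\int\varphi\,(\omega^{K,0}-\omega^{K,1/2})\Big|>0\qquad\text{for all }K.\]

Let $K=K_n\to\infty$ so slowly that eventually $\rho_{K}\ge4\delta_n$, and that under each
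$\chi_n^{K,\vartheta}$ we have
$|\int\varphi\,(\omega_{\Lambda_n}-\omega^{K,\vartheta})|\le\rho_{K}/4$ with probability
tending to one. Put $\chi_n=\frac12(\chi_n^{K,0}+\chi_n^{K,1/2})$.

On partitions whose parts are smaller than $K$ the two summands coincide and are
multiplicative. So each fixed cumulant of order at least two vanishes for large $n$.
Together with \eqref{eq:moments} this is the enhanced approximate factorization
property. Any number $c_n$ is at distance at least $\rho_K/2$ from one of the two values
$\int\varphi\,\omega^{K,\vartheta}$, and the theorem follows.\qed

\end{document}
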